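\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Inflation and late-time attractors in supersymmetric classical cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supersymmetric Einstein-Klein-Gordon equations of FRW cosmology are studied for
general superpotentials whose scalar potential is positive and has bounded
logarithmic derivatives. For an exponential superpotential in flat space, these
equations were found to give only stiff matter solutions. We prove that this
behaviour is exceptional. In a closed Universe, the coupling between curvature and
a growing superpotential makes a runaway potential inflate however steep it is. If
its slope tends to $\lambda$, all sufficiently large expanding universes approach
a power law with exponent $\max\{2/\lambda^2,\,2+\sqrt6/\lambda\}>2$. In flat
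space we classify the solutions that expand without bound. The standard attractor
is recovered for $\lambda^2<6$, the expansion is stiff for $\lambda^2>6$, and in
the latter case oscillations can persist for only one superpotential and sector.
We also show that a potential admits flat bouncing solutions if and only if
$\lambda^2>3$ somewhere, and we integrate the exponential model exactly.
\end{abstract}

\maketitle

\section{Introduction}

Scalar fields provide the simplest description of accelerated expansion, and their
late-time behaviour is governed by the slope $\lambda=-V'/(\kappa V)$ of the
potential. In General Relativity a constant slope gives $a\sim t^{2/\lambda^2}$
for $\lambda^2<6$, which is inflationary only if
$\lambda^2<2$~\cite{LM,Halliwell,CLW}. Similar statements hold for more general
potentials~\cite{Wald,Rendall}. Positive spatial curvature does not relax this
bound~\cite{Halliwell,HCW}, and steeper slopes are the ones usually expected from
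fundamental theory, see~\cite{Andriot} and references therein.

Supersymmetric cosmology~\cite{MOR,Graham} changes the equations of motion
themselves. In the superfield formulation~\cite{ORT,ORST}, a single superpotential
$g(\varphi)$ determines both $V$ and a number of additional terms.
Escamilla-Rivera, Obreg\'on and Ure\~na-L\'opez~\cite{EOU} applied the WKB method
to this model and obtained the supersymmetric Einstein-Klein-Gordon (SUSY-EKG)
equations. They studied the critical points of the flat model with an exponential
superpotential. They found stiff matter solutions, oscillations around a centre,
and no inflationary solution, and suggested that inflation might return if
supersymmetry were less exact or broken.

Inflation has been obtained in supersymmetric quantum cosmology in other ways: by
selecting families of exponential potentials~\cite{SD}, or from mean values with
the scalar field as a clock~\cite{MRV}. The closest precedent to our work is
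Ref.~\cite{GSTT}. There, the fields of a hybrid model are held fixed at a minimum
of $V$, giving a de Sitter phase at one minimum and, for a closed Universe,
$a\sim t^2$ at another. We are not aware of any result on the global dynamics of
the SUSY-EKG equations, or on their closed solutions with a rolling field.

In this work we keep the equations of Ref.~\cite{EOU} unchanged and let the
superpotential be general. Our main result is that closed universes inflate for
arbitrarily steep runaway potentials, including the very potential of
Ref.~\cite{EOU}, provided that $g\to+\infty$. We find the attractor and prove that
it attracts all sufficiently large expanding universes. Balancing a steep
potential against a diluting source that grows with the field is a known idea. It
underlies coupled quintessence~\cite{Wetterich,Amendola}, solutions supported by
domain walls~\cite{DDST}, and cosmological chameleons~\cite{CMR}. Here no source is
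added, and supersymmetry fixes both the dilution law and the coupling. We also
classify the late-time behaviour in flat space, which shows exactly how far the
conclusions of Ref.~\cite{EOU} extend.

The plan is the following. Sec.~\ref{sec:eqs} presents the equations, describes
all superpotentials of a given potential, and gives two examples.
Sec.~\ref{sec:closed} treats the closed Universe and Sec.~\ref{sec:flat} the flat
one. Sec.~\ref{sec:concl} contains our conclusions.

\section{The SUSY-EKG equations for a general superpotential}\label{sec:eqs}

\subsection{Mathematical background}

We choose units with $\kappa^2=2/3$, and a prime denotes $d/d\varphi$. The
equations of Ref.~\cite{EOU} come in two sectors, distinguished by a sign $\pm$,
which correspond to the components $\Psi_1$ and $\Psi_4$ of the wave function. Let
\begin{equation}
u=3\ln a,\qquad f=\pm2g,\qquad v=2V=f'^2-f^2,\qquad m=f''-f .
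\end{equation}
Then $\dot u=3H$, and for $k=0,1$ the SUSY-EKG equations read
\begin{gather}
\dot u^2=\dot\varphi^2+\rho,\qquad
\ddot\varphi=-\dot u\dot\varphi-\tfrac12\partial_\varphi\rho,\qquad
\ddot u=-\dot\varphi^2+\tfrac12\partial_u\rho, \label{ekg}\\
\rho=v+\frac{12\sqrt k\,g}{a}-\frac{9k}{a^2}+\frac{m}{a^3}
\pm\frac{2\sqrt k}{a^4}+\frac{\sigma}{a^6},\qquad \sigma=\frac18 . \label{rho}
\end{gather}
The third equation in~\eqref{ekg} follows from the other two where $H\ne0$, and it
continues solutions through $H=0$.

We call $V$ \emph{admissible} if it is smooth and positive on $\mathbb R$, and
$V'/V$ and $V''/V$ are bounded. This is assumed throughout. We write
\begin{equation}
b(\varphi)=-\frac{v'}{2v}=\frac{\lambda(\varphi)}{\sqrt6},\qquad |b|\le B,
\end{equation}
with $B>0$, and note that $b'$ is bounded too. The letters $c$ and $K$ denote
positive constants that may change from line to line. We often use Barbalat's
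lemma: an integrable, uniformly continuous function on a half-line tends to zero.

\subsection{The landscape of superpotentials}\label{sec:land}

The relation between $V$ and $g$ is the familiar superpotential
equation~\cite{Townsend}. For steep potentials it is known to have a continuous
family of solutions and an isolated special one, see for instance~\cite{KNS}. We
derive the form of this fact that we need.

Since $v>0$, $f'$ has a constant sign $\varepsilon$, and we may write
$f=\varepsilon\sqrt v\sinh\theta$, $f'=\varepsilon\sqrt v\cosh\theta$. These two
expressions are compatible if and only if
\begin{equation}
\theta'=1+b\tanh\theta . \label{theta}
\end{equation}
All solutions of Eq.~\eqref{theta} are global. Thus every admissible potential has
two one-parameter families of functions $f$, one for each $\varepsilon$. From
$v'=2f'm$ we get
\begin{equation}
\mu\equiv\frac{m}{\sqrt v}=-\frac{\varepsilon b}{\cosh\theta},\qquad
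\nu\equiv\frac{m'}{\sqrt v}=\mu'-b\mu,\qquad
|\mu|\le B,\quad |\nu|\le\frac{K}{\cosh\theta}. \label{mu}
\end{equation}
The behaviour as $\varphi\to+\infty$ is as follows.

\begin{itemize}
\item \emph{Shallow potentials}, $\limsup|b|<1$. Eventually $\theta'\ge c$, so
$\mu$ and $\nu$ decay exponentially.

\item \emph{Borderline potentials}, $b\to1$. For each $L>0$ and large $\varphi$,
we have $\theta'\ge c_L>0$ whenever $\theta\ge-L$. Hence either
$\theta\to+\infty$, or eventually $\theta<-L$ for every $L$. In both cases
$\mu,\nu\to0$.

\item \emph{Steep potentials}, $b\ge b_1>1$ for $\varphi\ge\varphi_0$. Choose $L$
with $b_1\tanh L>1$. Then $\theta'\ge1$ for $\theta\ge0$, and $\theta'\le-c$ for
$\theta\le-L$. A solution that leaves $(-L,0)$ therefore diverges at least
linearly, and $\mu,\nu$ decay exponentially. The initial values that lead to
$+\infty$ and to $-\infty$ form disjoint nonempty open sets, so some solution
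$\theta_*$ stays in $(-L,0)$. It is unique, because the positive difference
$\Delta$ of two such solutions would obey $\Delta'\ge c\Delta$.
\end{itemize}

For a steep potential, let $f_*$ be the function with $\theta=\theta_*$ and
$\varepsilon=1$. For large $\varphi$ it has $\mu\le-c$, whereas $-f_*$ has
$\mu\ge c$. In one statement below we also assume
\begin{equation}
|b'(\varphi)|\le\eta(\varphi)\ \text{ for large }\varphi,\qquad
\eta\text{ nonincreasing and integrable}. \label{env}
\end{equation}
Then $b\to b_\infty>1$. The bounded function $\zeta=\theta_*'$ obeys
$\zeta'=b'\tanh\theta_*+b\zeta/\cosh^2\theta_*$, with $b/\cosh^2\theta_*\ge c$.
Integrating from $+\infty$ gives $|\zeta|\le\eta/c$, and so
$\tanh\theta_*\to-1/b_\infty$. For $f_*$ this yields
\begin{equation}
\mu\to-\sqrt{b_\infty^2-1},\qquad |\mu'|\le K\eta . \label{mustar}
\end{equation}

Finally, if $g$ and $g'$ are positive at one point, then
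$g'=\sqrt{V/2+g^2}\ge g$ from there on. Every admissible potential thus has an
open set of superpotentials with $g\to+\infty$.

\subsection{Simple classical examples}\label{sec:ex}

For $k=0$ it is convenient to use the time $d\tau=dt/a^3$ and the variables
\begin{equation}
h=u_\tau=\frac{d(a^3)}{dt},\qquad p=\varphi_\tau=a^3\dot\varphi,\qquad
r=a^3\sqrt v .
\end{equation}
The variables of Ref.~\cite{EOU} are $(x,y,z)=(p,r,\sqrt\sigma)/h$.
Eqs.~\eqref{ekg} become
\begin{gather}
h^2=p^2+U,\qquad U=r^2+\mu r+\sigma, \label{con}\\
h_\tau=r\left(r+\frac\mu2\right),\qquad p_\tau=r\left(br-\frac\nu2\right),\qquad
r_\tau=(h-bp)\,r . \label{flat}
\end{gather}
Where $b>1$, we define $n=\sqrt{b^2-1}$, $P=bh-p$ and $w=(h-bp)/n$. Then
\begin{subequations}\label{Pw}
\begin{gather}
h=\frac{bP-nw}{n^2},\qquad p=\frac{P-bnw}{n^2},\\
P_\tau=b'ph+\tfrac12\mu'r,\qquad r_\tau=nwr,\\
(nw)_\tau=-n^2r\left(r+\frac\mu2\right)+\tfrac12b\mu'r-b'p^2,\\
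\left(r+\frac\mu2\right)^2+w^2=R^2\equiv\frac{P^2}{n^2}+\frac{\mu^2}{4}-\sigma .
\label{circle}
\end{gather}
\end{subequations}

Our first example is the model of Ref.~\cite{EOU}: $g=g_0e^{-b\varphi}$ with
$g_0>0$, $b>1$ and the lower sign. Here $f=f_*$ and $\mu=-n$. It can be integrated
in the time $\tau$, as is the case for related exponential
models~\cite{DGM,FGP}. The quantity $P$ is conserved, and the orbits lie on the
concentric circles~\eqref{circle} in the half-plane $r>0$. Moreover,
\begin{equation}
(1/r)_{\tau\tau}=\frac{n^3}{2}-\frac{\omega^2}{r},\qquad
\omega^2=n^2\sigma-P^2,\qquad
a^3\propto e^{bP\tau/n^2}\,r^{-1/n^2}.
\end{equation}
There are three kinds of orbit.
\begin{itemize}
\item For $P^2>n^2\sigma$, the orbit is an arc joining two points on $r=0$. For
$P>0$ these are the stiff points C of Ref.~\cite{EOU}, at which $y=0$ and
$x^2+z^2=1$.

\item For $P^2=n^2\sigma$, it is a homoclinic loop. The loop reaches $H=0$, where
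$z$ diverges, exactly when $\lambda^2\ge12$. This explains why it could not be
closed in the plot for $\lambda=3.5$ in Ref.~\cite{EOU}.

\item For $P^2<n^2\sigma$, it is periodic, with
$1/r=(n^3/2\omega^2)[1+(2R/n)\cos\omega\tau]$. For $\lambda^2<9$ the case $R=0$,
$P>0$ is the scaling point E, which is thus a true nonlinear centre.
\end{itemize}
On a periodic orbit $H$ changes sign if and only if $nR>b|P|$, that is,
$P^2<n^2/4-\sigma$. This requires $\lambda^2>9$. In that range, $P=0$ gives a flat,
nonsingular, cyclic Universe,
\begin{equation}
a\propto\left[1+\sqrt{\frac{\lambda^2-9}{\lambda^2-6}}\,
\cos\omega\tau\right]^{2/(\lambda^2-6)}. \label{cyclic}
\end{equation}

Our second example adds a term which by itself would give $V=0$:
\begin{equation}
g=g_0e^{-b_0\varphi}-g_1e^{\varphi},\qquad
v=4(b_0^2-1)g_0^2e^{-2b_0\varphi}+8(b_0+1)g_0g_1e^{-(b_0-1)\varphi},
\label{two}
\end{equation}
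with $g_0,g_1>0$ and $b_0=\lambda_0/\sqrt6>1$. The potential is admissible, its
slope decreases to $(\lambda_0-\sqrt6)/2$, and $|\mu|<\sqrt{b_0^2-1}$. We return to
it in Sec.~\ref{sec:bounce}.

\section{SUSY cosmology in a closed Universe}\label{sec:closed}

\subsection{The SUSY scaling solution}

For $k=1$, the term $12g/a$ in Eq.~\eqref{rho} dilutes like a network of domain
walls with tension $g$. When $V\to0$ and $g\to+\infty$, the superpotential equation
forces $g'/g\to1$, whatever the slope of $V$. The terms $v$ and $12g/a$ then keep a
fixed ratio if $x=\dot\varphi/\dot u$ equals
\begin{equation}
x_F=\frac{1}{3(1+2b)} .
\end{equation}
This suggests a new scaling point, which we call F. It competes with the standard
scalar field dominated point D, at which $x=b$. The precise statement is the
following.

\medskip\noindent\textbf{Result 1.} \emph{Let $k=1$. Let $V$ be admissible, with
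$V\to\infty$ as $\varphi\to-\infty$, and let $g\to+\infty$ as
$\varphi\to+\infty$. For every bounded set of initial values
$(\varphi,\dot\varphi)$ there is an $a_0$ such that, in either sector, every
solution with these initial values, $a(0)\ge a_0$ and $H(0)>0$ has the following
properties.}
\begin{itemize}
\item[(a)] \emph{It exists and expands for all $t\ge0$, and $a\ge ct^2$.}
\item[(b)] \emph{If in addition $V'<0$ and $\lambda\to\lambda_\infty>0$ as
$\varphi\to+\infty$, then $\varphi\to+\infty$ and}
\begin{equation}
tH\to\alpha,\qquad \frac{\dot H}{H^2}\to-\frac1\alpha,\qquad
\alpha=\max\left\{\frac{2}{\lambda_\infty^2},\
2+\frac{\sqrt6}{\lambda_\infty}\right\}. \label{alpha}
\end{equation}
\emph{In particular $\ddot a>0$ at all late times.}
\end{itemize}

The two exponents cross at $\lambda_c=(\sqrt{22}-\sqrt6)/4\approx0.56$. The
attractor is D for $\lambda_\infty\le\lambda_c$ and F above it. Since
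$\alpha\to2$ as $\lambda_\infty\to\infty$, the power in (a) cannot be improved. By
Sec.~\ref{sec:land}, the result applies to $V=V_0e^{-\lambda\kappa\varphi}$ for
every $\lambda>0$.

\subsection{Dynamical system structure}

We prove Result 1 in three steps.

\medskip\noindent\emph{Step 1: eternal expansion.} Let
$\dot\varphi^2+v\le\mathcal E$ on the given set. Choose $\varphi_1$ to the left of
all its values of $\varphi$, with $v(\varphi_1)>16\mathcal E$. Split $\rho$ as
\begin{equation}
\rho=\Pi+\rho_1,\qquad \Pi=v+\frac{12g}{a}.
\end{equation}
There is a $\varphi_2>\varphi_1$ beyond which $g\ge1$. On $[\varphi_1,\varphi_2]$,
$v$ has a positive minimum and $g$ is bounded. Hence, for $\varphi\ge\varphi_1$ and
$a$ large,
\begin{equation}
\Pi\ge\frac{12}{a},\qquad v\le2\Pi,\qquad -g\le K\Pi . \label{Pi}
\end{equation}
These bounds give $a^{-2}\le K\Pi/a$ and $\sqrt v/a^3\le K\Pi/a^{5/2}$. As $\mu$
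and $\nu$ are bounded,
\begin{equation}
|\rho_1|+|\partial_u\rho_1|+|\partial_\varphi\rho_1|\le K\Pi/a . \label{rest}
\end{equation}
For large $a$ we thus have $\rho\ge\Pi/2$. In this region $\dot u^2\ge6/a$,
$v\le4\dot u^2$ and $|x|<1$. The last of Eqs.~\eqref{ekg} gives
\begin{equation}
\frac{d\ln\dot u}{du}=-x^2-\frac{2g}{a\dot u^2}
+\frac{\partial_u\rho_1}{2\dot u^2}\le-x^2+\frac Ka , \label{mono}
\end{equation}
with $K$ independent of the solution. Therefore $\dot u\le\dot u(0)e^{3K/a_0}$ as
long as $\varphi\ge\varphi_1$.

Take $a_0$ so large that $\dot u(0)^2\le2\mathcal E$ and $e^{6K/a_0}\le2$. Then
$v\le4\dot u^2\le16\mathcal E$, and the field never reaches $\varphi_1$. Both
$\dot u$ and $\dot\varphi$ stay bounded, so the solution is global. Integrating
$\dot u\ge\sqrt{6/a}$ gives $a\ge t^2/6$, which proves (a).

\medskip\noindent\emph{Step 2: the field runs away.} Under the hypotheses of (b),
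$v\to0$ as $\varphi\to+\infty$, and so $g'/g\to1$. Define
\begin{equation}
\xi=\operatorname{artanh}x,\qquad s=\frac{12g}{a\Pi},\qquad
\tilde s=\frac{12g'}{a\Pi}.
\end{equation}
Both $s$ and $\tilde s$ are bounded along the solution. Using
$1-x^2=\rho/\dot u^2$ and Eq.~\eqref{rest}, we obtain from Eqs.~\eqref{ekg}
\begin{align}
\frac{d\xi}{du}&=-x-\frac{x\,\partial_u\rho+\partial_\varphi\rho}{2\rho}
=b(1-s)-\frac{\tilde s}{2}-\left(1-\frac s6\right)x+O(1/a), \label{xi}\\
\frac{\dot H}{H^2}&=-3x^2-\frac s2\,(1-x^2)+O(1/a). \label{Hdot}
\end{align}

By Eq.~\eqref{mono}, $\ln\dot u+3K/a$ is nonincreasing, so $\dot u$ has a limit
$\ell\ge0$. Suppose $\ell>0$. Then $\int x^2du<\infty$, and $x\to0$ because $dx/du$
is bounded. Hence $\varphi=o(u)$, which implies $g/a\to0$ and $g'/a\to0$. It
follows that $v\to\ell^2$, so the field stays in a compact interval, on which
$b\ge c$. Eq.~\eqref{xi} then gives $d\xi/du\ge c/2$ at late times, contradicting
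$x\to0$. Thus $\ell=0$. Since $v\le4\dot u^2$ and $\varphi>\varphi_1$, we conclude
that $\varphi\to+\infty$.

\medskip\noindent\emph{Step 3: convergence.} For the rest of this section $b$
denotes the limit $\lambda_\infty/\sqrt6$. Let $S=\ln(12g/av)$, so that
$s=1/(1+e^{-S})$, and put
\begin{equation}
X=x-x_F,\qquad G=b-x_F-Js,\qquad
J=b+\frac12-\frac{x_F}{6}=\frac{1-x_F^2}{6x_F}.
\end{equation}
Since $\tilde s-s\to0$, the dynamics reduces to
\begin{equation}
\frac{dS}{du}=(1+2b)X+o(1),\qquad
\frac{d\xi}{du}=G-\left(1-\frac s6\right)X+o(1). \label{plane}
\end{equation}

\begin{itemize}
\item \emph{Point D}, $b<x_F$. The second equation can be written as
\[
\frac{d\xi}{du}=b-x-s\left(b+\frac12-\frac x6\right)+o(1)\le b-x+o(1).
\]
Hence $\limsup x\le b<x_F$, so $S\to-\infty$ and $s\to0$. The same equation then
gives $x\to b$, and Eq.~\eqref{Hdot} gives $\dot H/H^2\to-3b^2$.

\item \emph{Point F}, $b\ge x_F$. As a function of $S$, $G$ decreases from
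$b-x_F\ge0$ to a negative value. Let $L_1(S)$ and $L_2(\xi)$ be the primitives of
$-G$ and $X$ with infimum zero. They are convex, with second derivatives at most
$J/4$ and $1$, so $L_1\ge2G^2/J$ and $L_2\ge X^2/2$. Also, $L_1\to0$ when $G\to0$,
and $L_2\to0$ when $X\to0$. Because $G$ and $X$ are bounded, Eqs.~\eqref{plane}
give
\begin{align*}
\frac{d}{du}\bigl[L_1+(1+2b)L_2\bigr]
&=-(1+2b)\left(1-\frac s6\right)X^2+o(1),\\
\frac{d(GX)}{du}
&=-Js(1-s)(1+2b)X^2+(1-x^2)\,G\left[G-\left(1-\frac s6\right)X\right]+o(1)\\
&\ge(1-x_F^2)G^2-K\bigl(X^2+|GX|\bigr)+o(1).
\end{align*}
For small $\delta>0$, the function $L=L_1+(1+2b)L_2-\delta GX$ therefore satisfies
\begin{equation}
L\ge c\,(G^2+X^2),\qquad \frac{dL}{du}\le-c\,(G^2+X^2)+o(1).
\end{equation}
For any $L_0>0$, $G^2+X^2$ has a positive lower bound on the set $L\ge L_0$. At
late times $L$ decreases there at a definite rate, so it falls below $L_0$ and
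stays below. Thus $L\to0$, which means $x\to x_F$ and $s\to(b-x_F)/J$. Now
Eq.~\eqref{Hdot} gives $\dot H/H^2\to-3bx_F=-b/(1+2b)$.
\end{itemize}

In both cases $d(1/H)/dt\to3b\min\{b,x_F\}=1/\alpha$. This completes the proof.

\section{SUSY cosmology in a flat Universe}\label{sec:flat}

\subsection{Dynamical system structure}

For $k=0$ the term that drives point F is absent, and the steepness of $V$ matters
again.

\medskip\noindent\textbf{Result 2.} \emph{Let $k=0$, and take any superpotential of
an admissible potential, in either sector. A solution along which $a\to\infty$
exists for all later times, and $H\to H_\infty\ge0$. If $H_\infty>0$, it is
asymptotically de Sitter: $\dot\varphi$, $\dot H$ and $\lambda(\varphi(t))$ tend to
zero. If $H_\infty=0$, then $V\to0$ and, after reflecting $\varphi$ if necessary,
$\varphi\to+\infty$. In that case:}
\begin{itemize}
\item[(a)] \emph{For a shallow potential, the SUSY terms in the Friedmann equation
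decay as a power of $a$ relative to $H^2$. The limit points of $\sqrt6\,x$ lie
between $\liminf\lambda$ and $\limsup\lambda$, and $\dot H/H^2+3x^2\to0$. If
$\lambda\to\lambda_\infty$, the solution tends to point D and
$tH\to2/\lambda_\infty^2$.}

\item[(b)] \emph{For a borderline potential, $\ln a/\ln t\to1/3$.}

\item[(c)] \emph{For a steep potential, $a^3=O(t)$. If $f\ne f_*$, the solution
tends to a point C and $a^3/t$ has a positive limit.}

\item[(d)] \emph{If $f=f_*$ and condition~\eqref{env} holds, then
$P\to P_\infty\ge0$. Let $n_\infty^2=b_\infty^2-1$, and consider the exponential
model with slope $b_\infty$ and $P=P_\infty$. If $P_\infty^2>n_\infty^2\sigma$, the
solution tends to a point C. If $P_\infty^2<n_\infty^2\sigma$, the limit set of
$(r,w)$ is the periodic orbit, or the centre, of that model. In the case of
equality it is contained in the homoclinic loop. A periodic limit set occurs for a
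nonempty open set of initial data.}
\end{itemize}

When $\lambda$ has a limit at each end of field space, these cases are exhaustive.
They are collected in Table~\ref{tab}, together with those of Result 1.

\begin{table}[h]
\caption{\label{tab}Late-time states of runaway solutions when
$\lambda\to\lambda_\infty$, under the hypotheses of Results 1 and 2.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
State & $k$ & Slope & Superpotential & $\lim\ln a/\ln t$\\ \hline
D & 1 & $0<\lambda_\infty\le\lambda_c$ & $g\to+\infty$ & $2/\lambda_\infty^2$\\
F & 1 & $\lambda_\infty>\lambda_c$ & $g\to+\infty$ & $2+\sqrt6/\lambda_\infty$\\
D & 0 & $\lambda_\infty^2<6$ & any & $2/\lambda_\infty^2$\\
Borderline & 0 & $\lambda_\infty^2=6$ & any & $1/3$\\
C & 0 & $\lambda_\infty^2>6$ & any & $1/3$\\
E, cycles or loop & 0 & $\lambda_\infty^2>6$ & only $f=f_*$ & $\limsup\le1/3$
\end{tabular}
\end{ruledtabular}
\end{table}

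We now give the proof. It does not assume that $H$ has a fixed sign.

\medskip\noindent\emph{The limit of $H$.} The constraint~\eqref{con} implies
\begin{equation}
r\le|h|+B,\qquad |p|\le|h|+B/2 . \label{apriori}
\end{equation}
Since $\ddot u=-(p^2+\mu r/2+\sigma)/a^6$, we have $\ddot u\le B|\dot u|/a^3$
whenever $|h|\ge B$. Hence $Z_+=\dot u+B/a^3$ is nonincreasing while $h\ge B$, and
$Z_-=\dot u-B/a^3$ is nonincreasing while $h\le-B$.

If $h>B$ at all late times, $Z_+$ and $\dot u$ converge. Otherwise, every late
stretch with $h>B$ begins with $Z_+=2B/a^3$, so $\limsup\dot u\le0$. Every stretch
with $h<-B$ must end, since $a\to\infty$, and it ends with $Z_-=-2B/a^3$. So
$\liminf\dot u\ge0$. In either case $\dot u$ has a finite limit $3H_\infty\ge0$,
and $u\to\infty$ takes an infinite time.

If $H_\infty=0$, Eq.~\eqref{apriori} gives $\sqrt v\le|\dot u|+B/a^3\to0$, so
$\varphi\to\pm\infty$. Wherever $h>0$, Eqs.~\eqref{flat} give
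\begin{subequations}\label{xy}
\begin{gather}
\frac{dx}{du}=y^2\left[b-x-\frac{\nu+x\mu}{2r}\right],\qquad
\frac{d\ln r}{du}=1-bx,\\
\frac{d\ln y}{du}=1-bx-y^2\left(1+\frac{\mu}{2r}\right),\qquad
\frac{d\ln H}{du}=-x^2-\frac{\mu r/2+\sigma}{h^2}.
\end{gather}
\end{subequations}
If $H_\infty>0$, the last equation shows that $\int x^2du<\infty$. As $dx/du$ is
bounded, $x\to0$, and then $y\to1$ and $\dot H\to0$. Moreover $dx/du-b\to0$, and
$b(\varphi(u))$ is uniformly continuous, so $b\to0$.

\medskip\noindent\emph{Shallow potentials.} Since $\mu\to0$, eventually
\begin{equation}
U\ge\tfrac12(r^2+\sigma),\qquad h\ge\sqrt{\sigma/2},\qquad |x|<1 . \label{pos}
\end{equation}
The sign of $h$ is fixed by $a\to\infty$. Thus $1-bx\ge\delta>0$, and $r$ and $h$
grow at least as $a^{3\delta}$. The relative size of the SUSY terms is
$|\mu r+\sigma|/h^2=O(a^{-3\delta})$. From $d\ln y/du\ge\delta-2y^2$ we see that
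$y$ has a positive lower bound. Then $dx/du=y^2[b-x+o(1)]$ confines the limit
points of $x$ as claimed, and the last of Eqs.~\eqref{xy} gives the rest of (a).

\medskip\noindent\emph{Borderline potentials.} For a constant $\beta>1$, let
$Q=\beta h-p$. It obeys
\begin{equation}
Q_\tau=(\beta-b)\,r^2+\tfrac12(\beta\mu+\nu)\,r . \label{Q}
\end{equation}
Eq.~\eqref{pos} holds again. It gives $r^2\le2U$, $r\le U/\sqrt\sigma$, and
$U=h^2-p^2\le2hQ$. Since $b\to1$ and $\mu,\nu\to0$, we find
$d\ln Q/du\le4(\beta-1)+o(1)$. Now $Q\ge(\beta-1)h$, and $\beta>1$ is arbitrary, so
$\ln h=o(u)$. Then $t=\int e^u\,du/h$ gives $\ln t/u\to1$, which is (b).

\medskip\noindent\emph{Steep potentials.} We first bound $h$. Consider any stretch
of a solution with $\varphi\ge\varphi_0$, starting at $\tau_0$, and fix
$1<\beta<b_1$. By Eq.~\eqref{Q}, there is an $r_0$ such that $Q_\tau\le0$ for
$r\ge r_0$, while $Q_\tau\le Kr$ everywhere.

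By Eq.~\eqref{apriori}, a large positive $Q$ forces $h$ to be large and positive.
If also $r\le r_0$, then $|h^2-p^2|$ is bounded. So there is a $Q_0$ such that
$|h-bp|\ge1$, that is $|r_\tau|\ge r$, whenever $Q>Q_0$ and $r\le r_0$.

Take a time interval on which $Q>Q_0$. On each component of the set $r\le r_0$,
$r$ is monotonic, and $\int r\,d\tau\le r_0$. A decreasing component extends to the
end of the interval, and an increasing one extends back to its beginning. Hence
there are at most two components, and
\begin{equation}
Q\le\max\{Q_0,Q(\tau_0)\}+2Kr_0 . \label{Qbound}
\end{equation}
Since $Q\ge(\beta-1)h-B/2$ for $h\ge0$, $h$ is bounded above, and $a^3=O(t)$.

If $h<0$ at a late time, we apply Eq.~\eqref{Qbound} to the time-reversed solution,
starting from the next zero of $h$, where $|Q|\le B/2$. This bounds $h$ from below.
Thus $h$, $p$ and $r$ are bounded, and $\tau\to\infty$. From
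$\ln r=u+\frac12\ln v$ we also get
\begin{equation}
\varphi\ge(u-K)/B . \label{phiu}
\end{equation}

If $f\ne\pm f_*$, Eq.~\eqref{pos} holds, so $u$ and $\varphi$ grow at least
linearly in $\tau$. Then $\mu$ and $\nu$ decay exponentially in $\tau$. The
equation for $h_\tau$ and the bound on $h$ give $\int r^2d\tau<\infty$. If
$f=-f_*$, then $h_\tau\ge cr$, and $\int r\,d\tau<\infty$. In both cases $h_\tau$
and $p_\tau$ are integrable, and $r\to0$. The limits satisfy $h^2=p^2+\sigma$ with
$h>0$, and $p>0$ by Eq.~\eqref{phiu}. This proves (c).

\medskip\noindent\emph{The exceptional superpotential.} Let $f=f_*$ and assume
condition~\eqref{env}. Eqs.~\eqref{mustar}, \eqref{Pw} and~\eqref{phiu} give
$|P_\tau|\le\tilde\eta(u)$, with $\tilde\eta$ nonincreasing and integrable. Choose
$r_1>0$ such that $U\ge\sigma/2$ for $r\le r_1$, and define
\begin{equation}
\tilde u=u+n_\infty^{-2}\ln\max\{r,r_1\},
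\end{equation}
which differs from $u$ by a bounded amount. For $r>r_1$ we have
$\tilde u_\tau=bP/n^2+o(1)$. For $r<r_1$ we have $\tilde u_\tau=h$, where
$|h|\ge\sqrt{\sigma/2}$ and $h$ has the sign of $P$, because $|p|<|h|$. So, given
$\delta>0$, at late times
\begin{equation}
\operatorname{sgn}(P)\,\tilde u_\tau\ge c_\delta>0
\qquad\text{whenever}\quad|P|\ge\delta/2 . \label{drift}
\end{equation}

Suppose $|P(\tau_1)|\ge\delta$. While $|P|\ge\delta/2$, we may use $\tilde u$ as
the integration variable. The total variation of $P$ is then at most
\[
\frac1{c_\delta}\int_{u_1-K}^\infty\tilde\eta\,du,\qquad
u_1=\inf_{\tau\ge\tau_1}u .
\]
For $\tau_1$ late enough this is less than $\delta/2$. So $|P|\ge\delta/2$ forever,
and $P$ converges. A negative limit would give $u\to-\infty$ by Eq.~\eqref{drift}.
If no such $\delta$ and $\tau_1$ exist, then $P\to0$. In all cases
$P\to P_\infty\ge0$.

By Eqs.~\eqref{Pw}, the bounded pair $(r,w)$ obeys the equations of the exponential
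model up to terms that tend to zero. Its limit set is therefore nonempty, compact
and invariant under the flow of that model~\cite{Markus}. It also lies on the
limiting circle~\eqref{circle}. This settles the cases
$P_\infty^2\le n_\infty^2\sigma$.

In the remaining case, the limiting flow runs along an arc from $(0,w_0)$ to
$(0,-w_0)$, with $w_0>0$. The limit set cannot be the first point alone, since $r$
grows near it. By invariance it contains the second point. Once the solution is
near that point at a late time, $r$ decreases exponentially and Eq.~\eqref{circle}
keeps $w$ near $-w_0$. The solution therefore converges to a point C.

It remains to produce the open set. Choose a compact interval $I$ of positive
values of $P$, with nonempty interior, on which
$\sigma-n_\infty^2/4<P^2/n_\infty^2<\sigma$. For $P\in I$ and $\varphi$ large, the
circles~\eqref{circle} have positive radius and lie in a fixed compact subset of
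$r>0$. Hence $|P_\tau|\le K\eta(\varphi)$, and
\[
\left(\varphi+b_\infty n_\infty^{-2}\ln r\right)_\tau=P/n^2+o(1)\ge c .
\]
As long as these conditions hold, $\varphi\ge\varphi(0)-K+c\tau$, and the variation
of $P$ is at most $K\int_{\varphi(0)-K}^\infty\eta\,d\varphi$. If $\varphi(0)$ is
large and $P(0)$ lies in the open middle third of $I$, they therefore hold forever.
Then $u=\ln r-\frac12\ln v\to\infty$ and $P_\infty\in I$. This completes the proof
of Result 2.

\subsection{Bounces and nonsingular solutions}\label{sec:bounce}

Result 2 concerns solutions with $a\to\infty$. We now give a condition under which
all expanding solutions are of this kind, and determine when bounces occur.

\medskip\noindent\textbf{Result 3.} \emph{Let $k=0$ and let $V$ be admissible.}
\begin{itemize}
\item[(a)] \emph{If $\inf\mu>-2\sqrt\sigma$, every solution with $H>0$ at one time
expands forever, with $a\to\infty$. This holds for all superpotentials if
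$\sup\lambda^2<3$.}

\item[(b)] \emph{Some superpotential of $V$ has a bouncing solution if and only if
$\lambda^2>3$ somewhere.}

\item[(c)] \emph{If $\sup\lambda^2<6$ and $\inf\mu<-2\sqrt\sigma$, a nonempty open
set of solutions exists for all $t\in\mathbb R$, bounces once, and has $a\to\infty$
in both time directions.}
\end{itemize}

For (a), the hypothesis gives $U\ge c$, and so $d(a^3)/dt=h\ge\sqrt c$. The
monotonicity of $Z_+$ bounds $\dot u$, and Eq.~\eqref{apriori} then bounds
$\dot\varphi$, so the solution is global. The last claim follows from
$|\mu|\le|b|$ and $24\sigma=3$.

For (b), suppose $\lambda^2>3$ at some point. Choose $\theta=0$ there, and
$\varepsilon$ such that $\mu=-|b|<-2\sqrt\sigma$. Take $h=p=0$, and let $r$ be the
larger root of $U$. Then $h_\tau>0$, which is a bounce.

Conversely, suppose $\lambda^2\le3$ everywhere, so that
$U\ge(r-\sqrt\sigma)^2$. A zero of $h$ requires $p=0$, $r=\sqrt\sigma$ and
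$\mu=-2\sqrt\sigma$. This is a minimum of $\mu$, so $\mu'=0$ and
$h_\tau=p_\tau=0$. By uniqueness the solution is static.

For (c), $\theta'\ge c$ on the whole line. Thus $\mu\to0$ at both ends, and $\mu$
attains its minimum $-M$. Let $r_+$ be the larger root of $r^2-Mr+\sigma$. In the
open region $r>r_+$, $h>0$ we have $U>0$, hence $h>|p|$, and both $r$ and $h$
increase. The region is forward invariant, and its solutions are global with
$a\to\infty$, as in (a).

Now start at the minimum of $\mu$ with $h=p=0$ and $r=r_+$. There
$p_\tau=bh_\tau$, so $(h-bp)_\tau=(1-b^2)h_\tau>0$. This solution enters the region
at once, and so does its time reverse. By continuous dependence, nearby solutions
enter it in both time directions as well, after a single zero of $h$. This proves
Result 3.

\medskip
As an application, take the superpotential~\eqref{two} with $6<\lambda_0^2<9$. For
$g_1=0$, this is the range in which Ref.~\cite{EOU} found the centre E. For any
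$g_1>0$, however small, we have $|\mu|<\sqrt{b_0^2-1}<2\sqrt\sigma$, and $\lambda$
has a positive lower bound. By Results 2 and 3, \emph{every} expanding flat
solution, in both sectors, ends in power-law inflation, with
\begin{equation}
tH\to\frac{8}{(\lambda_0-\sqrt6)^2}>26 .
\end{equation}

\section{Conclusions}\label{sec:concl}

We have studied the SUSY-EKG equations for general superpotentials with an
admissible potential. Inflation requires no change in these equations.

In a closed Universe, a growing superpotential turns curvature into a source of
acceleration. Large universes then expand faster than $t^2$, with the
exponent~\eqref{alpha}, for every positive limiting slope. The behaviour
$a\sim t^2$, found in Ref.~\cite{GSTT} for frozen fields, is the limit of infinite
steepness. The two terms that drive this solution are purely bosonic, so the
exponent depends neither on the sector nor on $\sigma$.

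In flat space, the stiff expansion found in Ref.~\cite{EOU} extends to all steep
potentials and all of their superpotentials. The oscillations do not: they can
persist only for $f=f_*$. For shallow potentials the SUSY terms die out and the
standard attractor returns.

Our results are statements about Eqs.~\eqref{ekg}. The bounces and cycles take
place where the terms of fermionic origin are as large as the bosonic ones, and
there the WKB approximation behind those equations is not controlled. The
inflationary attractors lie in the opposite regime. We have not treated the coupled
components $\Psi_2$ and $\Psi_3$, closed models with other superpotentials, or
inhomogeneous perturbations. As with ordinary power-law inflation, an exit would
require a further ingredient.

\end{document}
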